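\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Af}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\rd}{\mathrm d}
\newcommand{\Dhol}{\mathsf D^{\mathrm b}_{\mathrm{hol}}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
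\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\begin{document}

\title[Local generic vanishing for arbitrary closed one-forms]{Local generic vanishing for holonomic $\mathcal D$-modules twisted by arbitrary closed one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j:U\hookrightarrow X$ be the complement of a hypersurface in a smooth complex algebraic variety, and let $W$ be a finite-dimensional space of closed one-forms on $U$, with poles of any order. Given a holonomic $\mathcal D_U$-module, we describe the shape of the set of forms in $W$ for which the morphism $j_!\to j_*$ of the twisted module is not an isomorphism, and we give the optimal bound for its dimension. We also characterize, by means of formal arcs, the subvarieties of $W$ along which this morphism is generically an isomorphism for every holonomic module. This replaces the hypotheses of Sabbah's local generic vanishing theorem with a necessary and sufficient condition.
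\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A holonomic $\cD$-module on a smooth variety $U$ has two natural extensions to a smooth compactification of $U$. The second of the three results of C.\,Sabbah in \cite{Sab25}, which answers a question of G.\,Ribeiro \cite{Rib24}, asserts that they agree after a twist by a generic linear combination of given closed one-forms. The forms are assumed there to be logarithmic and to have non-resonant residues \cite[Th.\,4.5]{Sab25}.

We treat here arbitrary closed algebraic one-forms, and we let them vary in an arbitrary subvariety of the space that they span. The main results are Theorem \ref{th:criterion}, which says exactly when local generic vanishing holds for all holonomic modules, and Theorem \ref{th:structure}, which describes the exceptional set without any hypothesis on the forms. They yield the optimal bound for the dimension of this set (Corollary \ref{cor:linear}). For instance, the exceptional twists by polynomials of degree $\leq d$ on an affine space form a constructible set of codimension $\geq d$.

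The proofs rely on Bernstein-Sato ideals, on the first result of \cite{Sab25}, and on reduction modulo $p$. They are written for algebraic $\cD$-modules, and we make no claim about the analytic variant of \cite[Rem.\,4.6]{Sab25}.

\subsection*{Notation}
Varieties are complex algebraic, subvarieties are locally closed, and the topology is the Zariski topology unless otherwise stated. The two direct images of holonomic complexes by a morphism $q$ are written $q_*$ and $q_!$. On an affine variety, a quasi-coherent sheaf is identified with its module of global sections. For a regular function $\varphi$, we set $\cE^\varphi=(\cO,\rd+\rd\varphi)$ and we call its generator $e^\varphi$.

\section{Local generic vanishing with arbitrary poles}\label{sec:results}

\subsection{The general results}
Let $X$ be a smooth irreducible variety, not necessarily proper, let $D\subset X$ be a non-empty hypersurface with arbitrary singularities, and let $j:U=X\smallsetminus D\hookrightarrow X$ be the inclusion. We fix a finite-dimensional vector space $W$ of closed regular one-forms on $U$. For $M\in\Dhol(\cD_U)$ and $\eta\in W$, we set $M_\eta=(M,\nabla+\eta)$. The \emph{exceptional set} of $M$ is
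\[
\Exc(M)=\{\eta\in W\mid j_!M_\eta\to j_*M_\eta\text{ is not an isomorphism}\}.
\]

A \emph{boundary arc} is a morphism $\gamma:\Spec\CC[\![z]\!]\to X$ which sends the closed point to $D$ and the generic point to $U$. For $\eta\in W$, we have $\gamma^*\eta\in\CC(\!(z)\!)\,\rd z$, and its residue defines a linear form $\res_\gamma$ on $W$. We set
\begin{align*}
W_\gamma^{\log}&=\{\eta\in W\mid\gamma^*\eta\text{ has at most a simple pole}\},\\
W_\gamma&=\{\eta\in W\mid\gamma^*\eta\text{ has no pole}\}=W_\gamma^{\log}\cap\ker\res_\gamma.
\end{align*}
The tangent spaces of a subvariety of $W$ are regarded as subspaces of $W$.

\begin{definition}[Resonance]
An irreducible subvariety $S\subset W$ is \emph{resonant} if, for every $\eta$ in some dense open subset of its smooth locus, there is a boundary arc $\gamma$, depending on $\eta$, such that $T_\eta S\subset W_\gamma$.
\end{definition}

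Thus $W$ itself is non-resonant if and only if, along each boundary arc, at least one form of $W$ has a pole.

\begin{theorem}\label{th:criterion}
For an irreducible subvariety $S\subset W$, the following properties are equivalent.
\begin{enumerate}
\item[(a)] $S$ is not resonant.
\item[(b)] For every $M\in\Dhol(\cD_U)$, there are a closed subset $F\subsetneq S$ and finitely many affine forms $L$ on $W$, none of which is constant on $S$, such that
\[
\Exc(M)\cap S\subset F\cup\bigcup\nolimits_LL^{-1}(\ZZ).
\]
\item[(c)] For every holonomic $\cD_U$-module $M$, the set $S\smallsetminus\Exc(M)$ is dense in $S$.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is proved in Section \ref{sec:converse}. The other ones follow from the next theorem, which is proved in Section \ref{sec:structure}.

\begin{theorem}\label{th:structure}
For every $M\in\Dhol(\cD_U)$, there are finitely many triples $(S_\alpha,L_\alpha,c_\alpha)$, where $S_\alpha\subset W$ is a smooth irreducible subvariety, $L_\alpha$ is a possibly zero linear form on $W$ and $c_\alpha\in\CC$, such that
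\[
\Exc(M)=\bigcup_\alpha\{\eta\in S_\alpha\mid L_\alpha(\eta)\in c_\alpha+\ZZ\}
\]
and such that, for each $\alpha$ and each $\eta\in S_\alpha$, there is a boundary arc $\gamma$ with
\[
T_\eta S_\alpha\subset W_\gamma^{\log}\quad\text{and}\quad\res_\gamma\in\ZZ_{>0}\cdot L_\alpha.
\]
\end{theorem}

\begin{proof}[Proof that Theorem \ref{th:structure} implies {\upshape(a)$\Rightarrow$(b)$\Rightarrow$(c)}]
Assume (a). Let $F$ be the union of the closures in $S$ of those sets $S\cap S_\alpha$ which are not dense in $S$. For any other index $\alpha$, the set $S\cap S_\alpha$ is dense and open in $S$. At each of its smooth points $\eta$, the arc given by the theorem satisfies $T_\eta S\subset W_\gamma^{\log}$. If $L_\alpha$ were constant on $S$, we would also have $T_\eta S\subset\ker\res_\gamma$, and $S$ would be resonant. Hence (b) holds with the corresponding forms $L_\alpha-c_\alpha$. Finally, (b) implies (c), because an irreducible complex variety is not a countable union of proper closed subsets.
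\end{proof}

\subsection{Applications}
Let us set $\kappa=\min_\gamma\dim(W/W_\gamma)$, where $\gamma$ runs over the boundary arcs.

\begin{corollary}[Local vanishing]\label{cor:linear}\mbox{}
\begin{enumerate}
\item Each exceptional set is a countable union of subvarieties of codimension $\geq\kappa$ in $W$. This bound is optimal: for each boundary arc $\gamma$, there is a holonomic $\cD_U$-module $M$ with $W_\gamma\subset\Exc(M)$.
\item If $\kappa\geq1$, the complement of each exceptional set contains a subset which is open and dense in $W$ for the classical topology. If $\kappa=0$, there is a holonomic $\cD_U$-module $M$ with $\Exc(M)=W$.
\item If $\res_\gamma\neq0$ for all boundary arcs $\gamma$, each exceptional set is contained in a finite union of sets $L^{-1}(\ZZ)$, where $L$ is a non-constant affine form.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{th:structure}, $\Exc(M)$ is a countable union of irreducible subvarieties. They are resonant by Theorem \ref{th:criterion}, so they have codimension $\geq\kappa$. Conversely, $W_\gamma$ is resonant, so $\Exc(M)$ contains a dense open subset $\Omega$ of $W_\gamma$ for some holonomic module $M$. Finitely many translates $\Omega-\eta_i$, with $\eta_i\in W_\gamma$, cover $W_\gamma$. Then $W_\gamma\subset\Exc(\bigoplus_iM_{\eta_i})$. This proves (1) and the case $\kappa=0$ of (2). The case $\kappa\geq1$ follows from Theorem \ref{th:criterion}(b) with $S=W$. In (3), all the forms $L_\alpha$ of Theorem \ref{th:structure} are nonzero.
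\end{proof}

\begin{remark}[Relative vanishing]
Let $q:U\to U'$ be a non-proper morphism of smooth varieties. By the theorems of Nagata and Hironaka, we can choose $X$ so that $q$ extends to a proper morphism $X\to U'$. Then $q_!M_\eta\to q_*M_\eta$ is an isomorphism for $\eta\notin\Exc(M)$. The boundary arcs correspond to the $\CC(\!(z)\!)$-points of $U$ which have a limit in $U'$ but not in $U$. In particular, resonance and the number $\kappa$ only depend on $q$ and $W$.
\end{remark}

\begin{example}[Polynomial twists]
Let $X$ be any smooth compactification of $U=\Af^n$, and let $W$ consist of the differentials of the polynomials of degree $\leq d$. All residues vanish, so $\Exc(M)$ is constructible. Along a boundary arc, some coordinate $x_i$ has a pole, and $x_i,x_i^2,\dots,x_i^d$ have independent polar parts. Thus $\kappa\geq d$, and the arc at infinity of a line shows that $\kappa=d$. In particular,
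\[
H^*_{\mathrm{dR},\mathrm c}(\Af^n,M\otimes\cE^P)\longrightarrow H^*_{\mathrm{dR}}(\Af^n,M\otimes\cE^P)
\]
is an isomorphism for all polynomials $P$ of degree $\leq d$ outside a closed subset of codimension $\geq d$.

If $d=1$, every linear hyperplane of $W$ is of the form $W_\gamma$, so every irreducible hypersurface of $W$ is resonant. Hence the set $F$ of Theorem \ref{th:criterion}(b) cannot in general be replaced with a union of hyperplanes.
\end{example}

\begin{example}[Uniformity on tori]
Let $X$ be any smooth compactification of $U=\mathbb G_{\mathrm m}^n$, and let $W$ be spanned by the forms $\rd x_i/x_i$ and by the differentials of finitely many monomials. Each $\res_\gamma$ is a nonzero integral linear form in the coefficients of the $\rd x_i/x_i$. By Theorem \ref{th:structure}, the twist of $M$ by $\rd P+\sum a_i\,\rd x_i/x_i$ is non-exceptional as soon as $\exp(2\pi\mathrm ia)$ avoids a finite union of translated subtori of codimension one. This union does not depend on the Laurent polynomial $P$ in the span of the given monomials.
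\end{example}

\subsection{Comparison with earlier work}
In \cite[Th.\,4.5]{Sab25}, the space $W$ is spanned by forms $\eta_k$ which are logarithmic on a compactification $Y$ of $U$ with simple normal crossing boundary. For each non-empty intersection of boundary components, indexed by a set $I$, some $\eta_k$ is assumed to be $I$-non-resonant. This implies $\sum_{i\in I}m_i\res_i(\eta_k)\neq0$ for all positive integers $m_i$. A $\CC(\!(z)\!)$-point of $U$ without limit in $U$ has a limit on the boundary of $Y$, and the residue of $\eta_k$ along it is such a sum. So that theorem is a special case of Corollary \ref{cor:linear}(3), in which the poles are arbitrary.

Our assumption that $D$ is a hypersurface is no restriction. If $X\smallsetminus U$ had codimension $\geq2$ at some point, all forms of $W$ would be regular there. The hypothesis of \cite{Sab25} would then fail, and all twists of $\cO_U$ would be exceptional.

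\begin{remark}[Other approaches]
Twists by forms $\rd f_i/f_i$ are governed by Bernstein-Sato ideals \cite{Sab87,BG12,Mai23,BVWZ21,vdV21,Wu21}, and Proposition \ref{prop:log} below only combines known results on them. For linear functions on $\Af^n$, generic vanishing for the direct image to a point comes from the equality of the two Fourier transformations \cite{KL85}. Twists by character sheaves on commutative algebraic groups are the subject of \cite{Rib24}. The idea of studying a $\cD$-module through the action of $p$-th powers of derivations on its reductions is that of $p$-curvature and $p$-supports \cite{Kat72,Kon09,Bit19}.
\end{remark}

\section{Logarithmic twists in families}\label{sec:log}

\subsection{Setting}\label{subsec:setting}
In this section and the next one, $X$ is smooth, irreducible and affine, and $f_1,\dots,f_\ell$ are arbitrary nonzero regular functions on $X$. We set $g=f_1\cdots f_\ell$, $D=\{g=0\}$ and $U=X\smallsetminus D$. For a boundary arc $\gamma$, we set $\nu(\gamma)=(\ord_zf_i\circ\gamma)_i\in\NN^\ell\smallsetminus\{0\}$. For a holonomic $\cD_U$-module $K$ and $a\in\CC^\ell$, we write $Kf^a=(K,\nabla+\sum a_i\,\rd f_i/f_i)$.

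Since $j$ is affine, the functors $j_!$ and $j_*$ are exact. By \cite[Th.\,1.3]{Sab25}, applied on a smooth compactification of $X$, the de Rham complexes of $j_!(Kf^a)$, $j_*(Kf^a)$ and $j_*K$ have the same Euler characteristic at each point of $X$. By Kashiwara's index theorem (cf.\ \cite[\S4.6]{HTT08}), these numbers determine the characteristic cycle. Hence
\begin{equation}\label{eq:CC}
\mathrm{CC}\bigl(j_!(Kf^a)\bigr)=\mathrm{CC}\bigl(j_*(Kf^a)\bigr)=\mathrm{CC}(j_*K)\quad\text{for all }a\in\CC^\ell.
\end{equation}

We say that $K$ is \emph{clean on $X$} if $j_!K\to j_*K$ is an isomorphism, and we denote by $C(K)$ the cokernel of this morphism. By \eqref{eq:CC}, $K$ is clean if and only if $C(K)=0$. As $j_!K$ has no nonzero quotient supported on $D$, the module $C(K)$ is the largest quotient of $j_*K$ each element of which is killed by a power of $g$. In particular, twisting by a closed form which is regular on $X$ does not change the support of $C(K)$. We set
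\[
Z(K)=\{a\in\CC^\ell\mid Kf^a\text{ is not clean on }X\}.
\]
This set is invariant under translation by $\ZZ^\ell$.

\subsection{A reminder on Bernstein-Sato ideals}
We may assume that $\dim X>0$. Then $K$ is cyclic, being of finite length over a simple non-artinian ring. Let $m$ be a generator, let $s=(s_1,\dots,s_\ell)$ be indeterminates, and set
\[
N_k=\cD_X[s]\,g^kmf^s\subset(j_*K)[s]f^s\qquad(k\in\ZZ).
\]
The union of the $N_k$ is $(j_*K)[s]f^s$. Let $\cB\subset\CC[s]$ be the annihilator of $N_0/N_1$, and let $V(\cB)$ be its zero set. A coherent $\cD_X[s]$-module is \emph{relative holonomic} if its relative characteristic variety is a finite union of products of a Lagrangian subvariety of $T^*X$ and a subvariety of $\CC^\ell$. We use the following results.
\begin{enumerate}
\item[(i)] The ideal $\cB$ contains a product of affine forms $\langle\nu,s\rangle+c$ with $\nu\in\NN^\ell\smallsetminus\{0\}$ \cite{Sab87}.
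\item[(ii)] The module $N_0/N_1$ is relative holonomic, and $V(\cB)+\ZZ^\ell$ is a finite union of sets
\begin{equation}\label{eq:hyp}
\{a\in\CC^\ell\mid\langle\nu,a\rangle\in c+\ZZ\},\qquad\nu\in\NN^\ell\text{ primitive},\ c\in\CC
\end{equation}
\cite[R\'esultats 2, 3 and 5]{Mai23}.
\item[(iii)] If $Q$ is relative holonomic and $a$ is a zero of its annihilator in $\CC[s]$, then $Q/(s-a)Q\neq0$ (\cite[Th.\,E]{vdV21}; cf.\ \cite[Th.\,4.1]{GX26} for any smooth affine $X$).
\end{enumerate}
The references for (i) and (ii) deal with analytic germs. They apply here because $\cO^{\mathrm{an}}_{X,x}$ is faithfully flat over $\cO_{X,x}$ and because, by quasi-compactness, $\cB$ is the intersection of finitely many of its local analogues.

\begin{proposition}\label{prop:log}
We have $Z(K)=V(\cB)+\ZZ^\ell$. In particular, $Z(K)$ is a finite union of sets \eqref{eq:hyp}, and it is empty only if $1\in\cB$.
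\end{proposition}

\begin{proof}
Set $\one=(1,\dots,1)$ and fix $a\in\CC^\ell$. The module $N_k/N_{k+1}$ is deduced from $N_0/N_1$ by the shift $s\mapsto s+k\one$. Its annihilator thus vanishes at $a$ if and only if $a+k\one\in V(\cB)$. By (i), this happens for finitely many $k$ at most.

If it never happens, then $j_*(Kf^a)$ is generated by $g^kmf^a$ for every $k$, so $C(Kf^a)=0$. Otherwise, let $k$ be the smallest such integer. Then $N_k$ and $(j_*K)[s]f^s$ have the same localization at $a$. Hence $j_*(Kf^a)$ maps onto the fiber of $N_k/N_{k+1}$ at $a$, which is supported on $D$ and is nonzero by (iii). Therefore $Z(K)=V(\cB)+\ZZ\one$, and we conclude by the $\ZZ^\ell$-invariance of $Z(K)$.
\end{proof}

\subsection{Specialization of parameters}
Let $S$ be a smooth irreducible affine variety and let $K$ be a holonomic $\cD_{U\times S}$-module. We apply the above notation on $X\times S$. For $t\in S$, the fiber $K_t=K/\mathfrak m_tK$ is a holonomic $\cD_U$-module. We set
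\[
Z_S(K)=\{a\in\CC^\ell\mid\text{the support of }C(Kf^a)\text{ dominates }S\}.
\]
Equivalently, $a\in Z_S(K)$ if $C(Kf^a)$ is not a torsion $\cO(S)$-module. The point of the next lemma is that one open subset of $S$ works for all $a$.

\begin{lemma}\label{lem:special}
There is a dense affine open subset $S^\circ\subset S$ such that
\[
Z(K_t)=Z(K|_{U\times S^\circ})=Z_S(K)\quad\text{for all }t\in S^\circ.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:CC}, the modules $j_!(Kf^a)$ and $j_*(Kf^a)$, as well as their duals, have a characteristic variety $\Lambda$ which is independent of $a$. Choose a stratification of $X\times S$ such that $\Lambda$ lies in the union of the conormal bundles of the strata. After shrinking $S$, all strata are smooth over $S$, and each irreducible component of $\Lambda$ maps onto $S$. The characteristic variety of $C(Kf^a)$ is a union of such components. So the support of $C(Kf^a)$ either is empty or maps onto $S$.

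Each inclusion $X\times\{t\}\hookrightarrow X\times S$ is non-characteristic for $\Lambda$. Non-characteristic restriction is exact and commutes with duality \cite[Th.\,2.4.6 and 2.7.1]{HTT08}. The characteristic variety of the restricted module is the image of the original one \cite[Th.\,4.7]{Kas03}, so its support is the trace of the original support. Restriction commutes with $j_*$, hence here also with $j_!$. It follows that $C(K_tf^a)=C(Kf^a)_t$, and that this module is zero if and only if $C(Kf^a)$ is zero.
\end{proof}

\section{A criterion for local vanishing}\label{sec:crit}

We keep the setting of Section \ref{subsec:setting}. Let $S$ be a smooth irreducible affine variety with an \'etale map $(t_1,\dots,t_r):S\to\Af^r$, and set $\partial_k=\partial/\partial t_k$. We fix $\varphi\in\cO(U\times S)$. To a holonomic $\cD_U$-module $M$ we attach the holonomic $\cD_{U\times S}$-module
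\[
M^\varphi=(M\boxtimes\cO_S)\otimes\cE^\varphi.
\]

\subsection{Reduction modulo $p$}
Let $\partial$ be a derivation of a commutative ring of prime characteristic $p$, and let $b$ be an element of this ring. Jacobson's formula reads $(\partial+b)^p=\partial^p+b^p+\partial^{p-1}(b)$ (cf.\ \cite[\S7.1]{Kat72}). If $\partial$ is a partial derivative in a system of (relative) \'etale coordinates, then $\partial^p$ is a derivation which kills the coordinates, so $\partial^p=0$. Taking $b=\partial\psi$, we find
\begin{equation}\label{eq:pcurv}
\partial^p(ue^\psi)=(\partial\psi)^p\,ue^\psi\quad\text{for all functions }u,\psi.
\end{equation}

\begin{proposition}\label{prop:clean}
Set $R=\cO(X\times S)$, and assume that $1/g$ belongs to the subring $R[\partial_1\varphi,\dots,\partial_r\varphi]$ of $R[1/g]$. Then $M^\varphi$ is clean on $X\times S$ for every holonomic $\cD_U$-module $M$.
\end{proposition}

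\begin{proof}
The function $g$ is central in the ring $R\langle\partial\rangle$ of differential operators generated by $R$ and $\partial_1,\dots,\partial_r$. We claim that
\begin{equation}\label{eq:bone}
e^\varphi=gPe^\varphi\quad\text{for some }P\in R\langle\partial\rangle.
\end{equation}
Let us first assume this. For $m\in M$, the element $m\otimes1$ of $M\boxtimes\cO_S$ is killed by the $\partial_k$. Hence $m\otimes e^\varphi=P^ig^i(m\otimes e^\varphi)$ for all $i\geq0$, and its image in $C(M^\varphi)$ is zero. These elements generate $j_*M^\varphi$ over $R$, so $C(M^\varphi)=0$.

To prove the claim, choose a finitely generated subring $A\subset\CC$ and affine models $X_A$, smooth over $A$, and $S_A$, \'etale over $\Af_A^r$. We can assume that $g$, $\varphi$, and an expression of $1/g$ as a polynomial in the $\partial_k\varphi$ are defined over $A$. Let $R_A\subset R$ be the ring of $X_A\times_AS_A$, and set
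\[
\cP=R_A\langle\partial\rangle\,e^\varphi\subset R_A[1/g]\,e^\varphi.
\]
For the order filtration, the graded module of $\cP/g\cP$ is cyclic over a polynomial ring over $R_A$. By generic freeness \cite[Th.\,14.4]{Eis95}, after inverting a nonzero element of $A$, all its graded pieces are free over $A$. Then $\cP/g\cP$ is free over $A$. So is $R_A[1/g]e^\varphi/\cP$, which is exhausted by the submodules $g^{-i}\cP/\cP$, with successive quotients isomorphic to $\cP/g\cP$.

Let $\kk$ be the quotient of $A$ by a maximal ideal. It is a finite field, of characteristic $p$ say. By the preceding freeness, $\cP_\kk=\cP\otimes_A\kk$ embeds in $R_\kk[1/g]e^\varphi$. By \eqref{eq:pcurv}, it is stable under multiplication by each $(\partial_k\varphi)^p$. Raising the expression of $1/g$ to the $p$-th power, we see that it is stable under multiplication by $g^{-p}$. Hence $(\cP/g\cP)\otimes_A\kk=0$. Since $\cP/g\cP$ is free, it is zero, which proves \eqref{eq:bone}.
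\end{proof}

\subsection{From hyperplanes to arcs}
We now apply this criterion on a modification of $X$ adapted to a given hyperplane.

\begin{proposition}\label{prop:arcs}
Assume that $Z_S(M^\varphi)$ contains a hyperplane $H=\{a\mid\langle\nu,a\rangle=c\}$ with $\nu\in\NN^\ell$ primitive. Then, for each $t$ in a dense open subset of $S$, there is a boundary arc $\gamma$ such that $\nu(\gamma)\in\ZZ_{>0}\cdot\nu$ and none of the series $(\partial_k\varphi)(\gamma(z),t)$ has a pole.
\end{proposition}

\begin{proof}
Set $I=\{i\mid\nu_i>0\}$ and $N=\prod_{i\in I}\nu_i$. Let $\pi:Y\to X$ be a proper birational morphism, with $Y$ smooth, which is an isomorphism above $U$ and makes the ideal $(f_i^{N/\nu_i})_{i\in I}$ locally principal. We cover $Y$ by finitely many non-empty affine open sets $Y_\mu$, on each of which this ideal is generated by one of its given generators, of index $i(\mu)$. The function
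\[
h_\mu=\prod_{i\in I}\frac{f_i^{N/\nu_i}}{f_{i(\mu)}^{N/\nu_{i(\mu)}}}\cdot\prod_{i\notin I}f_i
\]
is a product of regular functions on $Y_\mu$. It is a monomial $f^{m_\mu}$, with $m_\mu\in\ZZ^\ell$ and $\langle\nu,m_\mu\rangle=0$. The affine open set $Y'_\mu=\{h_\mu\neq0\}\subset Y_\mu$ contains $U_\mu=Y_\mu\cap U$. All factors of $h_\mu$ are units on $Y'_\mu$. Therefore, a boundary arc $\gamma$ which lifts to $Y'_\mu$ satisfies $\nu(\gamma)\in\ZZ_{>0}\cdot\nu$.

Let $G_\mu$ be the spectrum of the subring $\cO(Y'_\mu\times S)[\partial_1\varphi,\dots,\partial_r\varphi]$ of $\cO(U_\mu\times S)$. It is irreducible of dimension $\dim X+r$. Let $G_\mu^0\subset G_\mu$ be the zero set of $g$, whose complement is $U_\mu\times S$.

Assume first that some $G_\mu^0$ dominates $S$. For $t$ in a dense open subset of $S$, its fiber is non-empty of dimension $\dim X-1$, while each irreducible component of the fiber of $G_\mu$ has dimension $\geq\dim X$. The latter fiber thus contains an irreducible curve which meets $G_\mu^0$ without being contained in it. A formal branch of this curve at a point of $G_\mu^0$ projects to a boundary arc in $X$. This arc lifts to $Y'_\mu$, and the $\partial_k\varphi$ are regular on $G_\mu$, so it has the required properties.

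Assume now that no $G_\mu^0$ dominates $S$. We will reach a contradiction. After shrinking $S$, which does not change $Z_S(M^\varphi)$, the function $g$ is invertible on each $G_\mu$. Proposition \ref{prop:clean}, applied to $Mf^a$ on $Y'_\mu$, shows that $M^\varphi f^a$ is clean on $Y'_\mu\times S$ for all $a\in\CC^\ell$.

Let $Z_\mu$ be the set of those $a$ for which $M^\varphi f^a$ is not clean on $Y_\mu\times S$. By Proposition \ref{prop:log}, it is a countable union of affine hyperplanes. Let us check that it does not contain $H$. Fix $a\in H$, and let $K'$ be the direct image of $M^\varphi f^a$ by the inclusion $U_\mu\times S\hookrightarrow Y'_\mu\times S$. For $\sigma\in\CC$, the module $C(M^\varphi f^{a+\sigma m_\mu})$, computed on $Y_\mu\times S$, is a quotient of the direct image of $K'h_\mu^\sigma$. We have just seen that it is supported on $\{h_\mu=0\}$. By Proposition \ref{prop:log} for the single function $h_\mu$, it vanishes for all but countably many $\sigma$. As $a+\sigma m_\mu\in H$, this shows that $H\not\subset Z_\mu$.

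Each $H\cap Z_\mu$ is thus a countable union of proper affine subspaces of $H$. Hence there is $a\in H$ such that $M^\varphi f^a$ is clean on $Y\times S$. Taking the direct image by the proper morphism $\pi\times\mathrm{id}$, we find that it is clean on $X\times S$. This contradicts $H\subset Z_S(M^\varphi)$.
\end{proof}

\section{Proof of Theorem \ref{th:structure}}\label{sec:structure}

\subsection{Local form of the twists}\label{subsec:normal}
We return to the setting of Section \ref{sec:results}. Since $j_!$ and $j_*$ are exact, the exceptional set of a complex is the union of those of its cohomology modules. It is also the union of the exceptional sets computed on the members of a finite open cover of $X$. We can thus assume that $M$ is a holonomic module, that $X$ is affine, and that the irreducible components of $D$ have reduced equations $f_1,\dots,f_\ell$.

In the exact sequence of singular cohomology
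\[
H^1(X,\CC)\longrightarrow H^1(U,\CC)\longrightarrow H^2_D(X,\CC)\simeq\CC^\ell,
\]
the classes of the $\rd f_i/f_i$ are sent to a basis of the last term. By Grothendieck's comparison theorem on the affine varieties $X$ and $U$, each $\eta\in W$ can therefore be written as
\begin{equation}\label{eq:normal}
\eta=\rd\varphi_\eta+\sum_{i=1}^\ell a_i(\eta)\frac{\rd f_i}{f_i}+\theta_\eta,
\end{equation}
with $\varphi_\eta\in\cO(U)$, $a(\eta)\in\CC^\ell$, and $\theta_\eta$ closed and regular on $X$. Using a basis of $W$, we choose these data linear in $\eta$. For a boundary arc $\gamma$, we then have
\begin{equation}\label{eq:arc}
\res_\gamma(\eta)=\langle\nu(\gamma),a(\eta)\rangle,\qquad
\eta\in W_\gamma^{\log}\iff\varphi_\eta\circ\gamma\in\CC[\![z]\!].
\end{equation}

Let $S\subset W$ be a smooth irreducible affine subvariety with \'etale coordinates $t_1,\dots,t_r$. Define $\varphi\in\cO(U\times S)$ by $\varphi(x,\eta)=\varphi_\eta(x)$. If $v_1,\dots,v_r\in W$ is the basis of $T_\eta S$ given by the coordinates, linearity gives
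\begin{equation}\label{eq:tangent}
(\partial_k\varphi)(x,\eta)=\varphi_{v_k}(x).
\end{equation}
Moreover, $M_\eta$ is the twist of $(M^\varphi)_\eta f^{a(\eta)}$ by $\theta_\eta$, where $(M^\varphi)_\eta$ denotes the fiber at $\eta\in S$. So Lemma \ref{lem:special} provides a dense open subset $S^\circ\subset S$ such that
\begin{equation}\label{eq:exc}
\Exc(M)\cap S^\circ=\{\eta\in S^\circ\mid a(\eta)\in Z_S(M^\varphi)\}.
\end{equation}

\subsection{End of the proof}
By Lemma \ref{lem:special} and Proposition \ref{prop:log}, $Z_S(M^\varphi)$ is a finite union of sets \eqref{eq:hyp}. For each corresponding pair $(\nu,c)$, set $L(\eta)=\langle\nu,a(\eta)\rangle$. By \eqref{eq:exc}, $\Exc(M)\cap S^\circ$ is the union of the sets $\{\eta\in S^\circ\mid L(\eta)\in c+\ZZ\}$.

We shrink $S^\circ$ so that the conclusion of Proposition \ref{prop:arcs} holds at each $\eta\in S^\circ$ for each of these pairs. By \eqref{eq:arc} and \eqref{eq:tangent}, the arc $\gamma$ so obtained satisfies $T_\eta S^\circ\subset W_\gamma^{\log}$ and $\res_\gamma\in\ZZ_{>0}\cdot L$.

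Every irreducible closed subset of $W$ contains a dense open subset $S$ as in Section \ref{subsec:normal}. By noetherian induction, $W$ is a finite union of sets $S^\circ$ of the above kind. The triples $(S^\circ,L,c)$ are those required by the theorem.\qed

\section{End of the proof of Theorem \ref{th:criterion}}\label{sec:converse}

Let $S\subset W$ be resonant. We have to construct a holonomic $\cD_U$-module whose exceptional set contains a dense open subset of $S$. We can assume that $S$ is smooth and affine, with \'etale coordinates $t_1,\dots,t_r$. We first put the arcs given by resonance in an algebraic family. This produces a module on some $U\times\Af^m$, and we then remove the auxiliary variables.

\subsection{A family of arcs}
\begin{lemma}\label{lem:family}
After replacing $X$ with an affine open subset as in Section \ref{subsec:normal}, there are $\nu\in\NN^\ell\smallsetminus\{0\}$, a smooth irreducible affine variety $\Sigma$, a morphism $\Gamma:\Sigma\to X$ and an \'etale morphism $(\tau,z):\Sigma\to S\times\Af^1$ such that
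\begin{enumerate}
\item $z$ has a zero on $\Sigma$, and $f_i\circ\Gamma=z^{\nu_i}u_i$ with $u_i$ a unit on $\Sigma$;
\item the functions $(\partial_k\varphi)(\Gamma,\tau)$ are regular on $\Sigma$;
\item the linear form $\eta\mapsto\langle\nu,a(\eta)\rangle$ takes a constant value $c$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts as in Section \ref{subsec:normal}, each with an \'etale map to $\Af^n$. Fix a chart, still denoted by $X$, and $\nu\in\NN^\ell\smallsetminus\{0\}$. Write $\partial_k\varphi=\psi_k/g^q$ with $q\geq1$ and $\psi_k\in\cO(X\times S)$, and set $e=q\sum_i\nu_i$. Let $\eta\in S$ and let $\gamma$ be an arc in this chart. By \eqref{eq:arc} and \eqref{eq:tangent}, $\gamma$ is a boundary arc with $\nu(\gamma)=\nu$ and $T_\eta S\subset W_\gamma$ if and only if
\[
\ord_zf_i\circ\gamma=\nu_i\ \ (\forall i),\qquad\ord_z\psi_k(\gamma,\eta)\geq e\ \ (\forall k),\qquad\langle\nu,a(T_\eta S)\rangle=0.
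\]
These conditions only involve $\gamma$ modulo $z^{e+1}$. They define a locally closed subset $J$ of $S\times J_eX$, where $J_eX$ is the variety of $e$-jets.

There are countably many such sets $J$, and their images cover a dense open subset of $S$. One of them thus dominates $S$. We fix it, and (3) follows. By taking the closure of a closed point of the generic fiber and shrinking it, we find a smooth irreducible affine subvariety $S'\subset J$ which is \'etale over $S$.

Set $S'_e=S'\times\Spec\CC[z]/(z^{e+1})$. The tautological jet is a morphism $S'_e\to X$, and its composition with $X\to\Af^n$ extends to a morphism $S'\times\Af^1\to\Af^n$. The fiber product $(S'\times\Af^1)\times_{\Af^n}X$ is \'etale over $S'\times\Af^1$. The tautological jet defines a section above $S'_e$, whose image is open in the subscheme $\{z^{e+1}=0\}$. Let $\Sigma$ be an irreducible affine open neighborhood of a point of this section, which meets $\{z^{e+1}=0\}$ only within the section. Let $\Gamma$ and $\tau$ be its projections to $X$ and $S$.

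Since $S'$ is reduced, the definition of $J$ shows that $z^e$ divides each $\psi_k(\Gamma,\tau)$, and that $f_i\circ\Gamma=z^{\nu_i}u_i$, where $u_i$ has no zero on $\{z=0\}$. Removing the zeros of the $u_i$, we obtain (1) and (2).
\end{proof}

\subsection{Non-vanishing along the family}
Set $\Sigma^*=\{z\neq0\}\subset\Sigma$, and define $\Psi\in\cO(\Sigma^*\times S)$ by
\[
\Psi(y,\eta)=\varphi(\Gamma(y),\eta)-\varphi(\Gamma(y),\tau(y)).
\]
In the next lemma, the notation of Section \ref{sec:log} is applied to $\Sigma$ and the single function $z$.

\begin{lemma}\label{lem:nonvanish}
The subset $Z_S(\cE^\Psi)$ of $\CC$ is not empty.
\end{lemma}

\begin{proof}
Assume that it is empty. By Lemma \ref{lem:special} and Proposition \ref{prop:log}, there is a dense affine open subset $S^\circ\subset S$ such that, on $V=\Sigma\times S^\circ$,
\begin{equation}\label{eq:bfun}
z^se^\Psi=P(s)\,z^{s+1}e^\Psi\quad\text{for some }P(s)\in\cD_V[s].
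\end{equation}
The functions $\tau_k=t_k\circ\tau$, $z$ and $t_k$ form a system of \'etale coordinates on $V$. Let $\delta_1,\dots,\delta_{2r+1}$ be the corresponding partial derivatives. Let $\Delta\subset V$ be the graph of $\tau$ above $S^\circ$. It is closed in $V$ and \'etale over $\Af^{r+1}$ by means of $(t_1,\dots,t_r,z)$. It meets $\{z=0\}$, because the zero set of $z$ in $\Sigma$ is non-empty and \'etale over $S$. At the points of $\Delta$ where $z\neq0$, the chain rule gives the following equality of covectors on $V$:
\[
\rd\Psi=\sum_k(\partial_k\varphi)(\Gamma,\tau)\,(\rd t_k-\rd\tau_k).
\]
By Lemma \ref{lem:family}(2), each $\delta_i\Psi$ thus restricts to a regular function on $\Delta$.

We choose a finitely generated subring $A\subset\CC$ over which all these data are defined with the same properties, including $P(s)$ and a point of $\Delta\cap\{z=0\}$. Let $\kk$ be the quotient of $A$ by a maximal ideal, and let $p$ be its characteristic. Setting $s=-1,-2,\dots$ in \eqref{eq:bfun}, we see that $\cO(V_\kk)[1/z]e^\Psi$ is generated over $\cO(V_\kk)$ by the elements $\delta^\beta e^\Psi$, $\beta\in\NN^{2r+1}$. By \eqref{eq:pcurv}, those with all $\beta_i<p$ generate it over the commutative ring
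\[
\cO(V_\kk)\bigl[(\delta_1\Psi)^p,\dots,(\delta_{2r+1}\Psi)^p\bigr].
\]
Hence $\cO(V_\kk)[1/z]$ is a finite module over this ring. Restricting functions to $\Delta_\kk$, we find that $\cO(\Delta_\kk)[1/z]$ is a finite module over $\cO(\Delta_\kk)$. This is impossible, since $z$ is neither a zero divisor nor a unit in $\cO(\Delta_\kk)$.
\end{proof}

Let us fix $\lambda\in Z_S(\cE^\Psi)$ and a closed embedding $\Sigma\subset\Af^m$. Together with $\Gamma$, the latter defines a closed embedding $\iota:\Sigma\hookrightarrow X\times\Af^m$, with $\iota^{-1}(U\times\Af^m)=\Sigma^*$. We consider the holonomic module
\[
N=\iota_*\bigl(\cE^{-\varphi(\Gamma,\tau)}z^{\lambda-c}\bigr)\quad\text{on }U\times\Af^m,
\]
and we regard $f_i$ and $\varphi$ as functions independent of the factor $\Af^m$. Set $H=\{a\in\CC^\ell\mid\langle\nu,a\rangle=c\}$. For $a\in H$, the projection formula gives
\[
N^\varphi f^a\simeq(\iota\times\mathrm{id}_S)_*\bigl(\cE^\Psi z^\lambda u_1^{a_1}\cdots u_\ell^{a_\ell}\bigr).
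\]
The direct image by a closed embedding is exact, preserves supports, and commutes with both extension functors. The $u_i$ are units on $\Sigma$. We conclude that
\begin{equation}\label{eq:HN}
H\subset Z_S(N^\varphi).
\end{equation}

\subsection{Removing the auxiliary variables}
The following lemma holds for any $X$, $f$, $S$ and $\varphi$ as in Section \ref{sec:crit}.

\begin{lemma}\label{lem:elim}
For each holonomic module $N$ on $U\times\Af^1$, there is a holonomic module $M$ on $U$ such that $Z_S(N^\varphi)\subset Z_S(M^\varphi)$.
\end{lemma}

\begin{proof}
Let $w$ be the coordinate of $\Af^1$. The partial Fourier transform $\widehat N$ is obtained from $N$ by letting $w$ and $\partial_w$ act as $\partial_w$ and $-w$. It is holonomic (cf.\ \cite[\S7]{KL85}). Let $a\in Z_S(N^\varphi)$ and set $Q=C(N^\varphi f^a)$. The functions $f_i$ and $\varphi$ do not depend on $w$. So the description of $C$ as a largest quotient shows that $C(\widehat N^\varphi f^a)=\widehat Q$.

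Let $\FF$ be the function field of $S$. Then $Q_\FF=Q\otimes_{\cO(S)}\FF$ is a nonzero module over the Weyl algebra $\FF[w]\langle\partial_w\rangle$. It cannot be a torsion module over both $\FF[w]$ and $\FF[\partial_w]$. Otherwise, a nonzero element $v$ would generate the finite-dimensional submodule $\FF[w]\cdot\FF[\partial_w]v$, and the Weyl algebra has no nonzero finite-dimensional module in characteristic zero. Hence the support of $Q\oplus\widehat Q$ dominates $\Af^1\times S$. With $N'=N\oplus\widehat N$, we have proved that
\[
Z_S(N^\varphi)\subset Z_{\Af^1\times S}\bigl((N')^\varphi\bigr).
\]

Let $\Omega\subset\Af^1\times S$ be the open set given by Lemma \ref{lem:special} for $(N')^\varphi$ and the parameter space $\Af^1\times S$. Choose $b\in\CC$ such that $\Omega$ meets $\{b\}\times S$, and set $M=N'/(w-b)N'$. For general $t\in S$, the same lemma gives
\[
Z_S(M^\varphi)=Z\bigl((M^\varphi)_t\bigr)=Z\bigl(((N')^\varphi)_{(b,t)}\bigr)=Z_{\Af^1\times S}\bigl((N')^\varphi\bigr).\qedhere
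\]
\end{proof}

We apply Lemma \ref{lem:elim} successively on $X\times\Af^{m-1},\dots,X$. By \eqref{eq:HN}, we obtain a holonomic module $M$ on $U$ with $H\subset Z_S(M^\varphi)$. By Lemma \ref{lem:family}(3), we have $a(S)\subset H$. Then \eqref{eq:exc} shows that $\Exc(M)$ contains a dense open subset of $S$.

This module is defined in the chart chosen in Lemma \ref{lem:family}. Its direct image to the original variety $U$ is a holonomic module whose exceptional set contains that of $M$. Hence (c) fails when $S$ is resonant, and Theorem \ref{th:criterion} is proved.\qed

\end{document}
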